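\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\pf}{\mathcal L}
\newcommand{\npf}{\hat{\mathcal L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Random transcendental dynamics without growth conditions]{Random dynamics of transcendental functions without growth conditions}
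\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Gibbs states and prove a spectral gap for hyperbolic random systems of entire or meromorphic functions of bounded type, at every parameter in the interior of the set where the pressure is finite. Nothing is assumed about the order, the growth of the derivative, the tracts or the poles. The theorem also applies to the balanced systems of Mayer and Urba\'nski, and it is new even for a single meromorphic function. The transfer operator is taken in a metric built from a Poincar\'e series, and its contraction comes from a coupling of backward orbits. Examples show that the result can fail at the endpoint of the parameter range, that hyperbolicity alone does not suffice, and that the usual metrics $(1+|z|)^{-\tau}|dz|$ do not reach the whole range.
\end{abstract}

\maketitle

Let $\theta$ be an invertible ergodic transformation of a probability space $(X,\mathfrak F,m)$, and let $f_x$, $x\in X$, be transcendental meromorphic functions. Mayer and Urba\'nski \cite{MU18} developed the thermodynamic formalism of the compositions
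$$f_x^n=f_{\theta^{n-1}x}\circ\dots\circ f_x$$
for the potentials $-t\log|f_x'|$. They obtained conformal measures, invariant densities, a spectral gap, decay of correlations and a central limit theorem. Besides hyperbolicity and several uniformity conditions, they assume that the order is at most some $\varrho<\infty$ and that the \emph{balanced growth condition} $|f_x'(z)|\asymp(1+|z|)^{\alpha_1}(1+|f_x(z)|)^{\alpha_2}$ holds on the Julia sets. The parameters covered are $t>\varrho/(\alpha_1+\alpha_2)$. Later work on random systems added analyticity and Bowen's formula, still under growth conditions \cite{MUZ}, and treated non-hyperbolic exponential maps \cite{UZ}.

More is known for a single function. After the finite order theory \cite{MU08,MU10}, Mayer and Urba\'nski \cite{MU20} treated a large class of \emph{entire} functions of bounded type, for $t$ beyond the exponent of convergence of the transfer operator in the metric $|dz|/|z|$. Naderiyan \cite{Na} treated meromorphic functions of bounded type and finite order whose poles have bounded multiplicity and for which $\infty$ is not an asymptotic value. On the other hand, Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ12} showed that the spherical pressure $P(t)$ exists for every hyperbolic meromorphic function of bounded type. It is infinite below a transition parameter $\Theta\le2$ and finite above it. In \cite{BKZ18} they constructed a conformal measure when $P(t)=0$ and there is a logarithmic tract. To our knowledge, invariant Gibbs states and a spectral gap were not known in this generality; see the survey \cite{MU21}.

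Here we obtain them for all $t>\Theta$, and for random systems (Theorem \ref{main} and Corollary \ref{det}). Apart from hyperbolicity and finiteness of the pressure, we only require that the maps expand strongly near infinity. This is automatic for systems of bounded type and for balanced systems. The constants are in general tempered random variables. They are uniform, as in \cite{MU18}, when the hypotheses hold uniformly. Decay of correlations and the central limit theorem follow (Theorems \ref{decay} and \ref{clt}).

The range of parameters is optimal. For $t<\Theta$, a system of bounded type has no conformal measures with log-integrable factors. One might hope to include $t=\Theta$ when $P(\Theta)$ is finite, or to dispense with expansion at infinity. Both statements are false (Examples \ref{ex-end} and \ref{ex-tan}).

The proof has two steps. The first is the choice of the metric. The papers above use metrics comparable to $(1+|z|)^{-\tau}|dz|$, and Example \ref{ex-power} shows that these are not enough. We build the metric from a Poincar\'e series at an exponent $s<t$. The surplus $t-s$ then forces the transfer operator to decay at infinity. Such a surplus is exploited, for the fixed metric $|dz|/|z|$, in \cite[Theorem 4.1]{MU20}. The idea of letting the dynamics determine the function space is familiar from the work of Cyr and Sarig on countable Markov shifts \cite{CS}.

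The second step shows that boundedness and decay at infinity imply a spectral gap (Theorem \ref{pfr}). In place of Nevanlinna theory and invariant cones we couple backward orbits, using a truncated distance as in Hairer, Mattingly and Scheutzow \cite{HMS}. Stadlbauer \cite{St} used couplings of this kind for random Markov shifts with big images and preimages. We have no Markov structure, and the times at which orbits can be coupled have to be extracted from the growth of the operator norms.

\section{Transcendental random systems}

The probability space $(X,\mathfrak F,m)$ is complete, and $\theta$ is invertible, measure preserving and ergodic. Invariant null sets are discarded without comment. A \emph{transcendental random system} is a family of transcendental meromorphic functions $f_x:\C\to\hat\C$ such that $x\mapsto f_x(z)$ is measurable for each $z$. The Julia set $\J_x\subset\C$ consists of the points having no neighborhood on which all the $f_x^n$ are defined and form a normal family. We suppose that $\J_x\ne\emptyset$. One has $f_x^{-1}(\J_{\theta x})=\J_x\setminus f_x^{-1}(\infty)$. Write $\J=\bigcup_x\{x\}\times\J_x$, $\D_R=\D(0,R)$ and
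$$\jb z=1+|z|,\qquad |f'(z)|_\tau=|f'(z)|\,\jb z^\tau\jb{f(z)}^{-\tau}.$$

\begin{dfn}\label{hyp}
The system is \emph{hyperbolic} if there are $\omega\in[0,1]$, $\delta_0,c>0$ and $\gamma>1$ such that, for all $x$, $n\ge1$ and $w\in\J_{\theta^nx}$,
\begin{enumerate}
\item $f_x^n$ maps each component of the preimage of $\D(w,\delta_0\jb w^\omega)$ conformally onto this disk, and
\item $|(f_x^n)'(z)|_\omega\ge c\gamma^n$ whenever $f_x^n(z)=w$.
\end{enumerate}
\end{dfn}

The definition in \cite{MU18} is the case $\omega=0$. The case $\omega=1$ contains every single function that is hyperbolic in the usual sense, meaning that the closure of its postsingular set is bounded and disjoint from the Julia set. For such a function (1) is clear, and (2) is a theorem of Rippon and Stallard \cite{RS}. \emph{All systems below are hyperbolic.} By (1) and Picard's theorem, each $w\in\J_{\theta x}$ has infinitely many preimages.

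Let $d$ be the distance of the metric $\jb z^{-\omega}|dz|$. Then
$$|\log\jb z-\log\jb{z'}|\le d(z,z')\le|z-z'|,$$
and $d(z,z')\asymp|z-z'|\jb z^{-\omega}$ when either side is small. Koebe's theorem therefore gives $K_0\ge1$ and $0<\delta_1\le1/K_0$ with the following property. If $w\in\J_{\theta^nx}$ and $d(w,w')\le\delta_1$, then each inverse branch $\psi$ of $f_x^n$ at $w$ is defined at $w'$, and
\begin{equation}\label{koebe}
d(\psi(w),\psi(w'))\le K_0\gamma^{-n}d(w,w'),\qquad
\Big|\log\frac{|\psi'(w')|}{|\psi'(w)|}\Big|\le K_0\,d(w,w').
\end{equation}

\begin{condition}[Expansion at infinity]\label{C1}
There is $\tau\in[0,2]$ such that
$$\Gamma_x(R)=\inf\{|f_x'(z)|_\tau:\ z\in\J_x,\ R\le|f_x(z)|<\infty\}$$
tends to $\infty$ as $R\to\infty$ for a.e.\ $x$, and $\log^-\Gamma_x(0)$ is integrable.
\end{condition}

We say that it holds \emph{uniformly} if $\inf_x\Gamma_x(0)>0$ and $\inf_x\Gamma_x(R)\to\infty$. The next condition is used only to get uniform constants. The topology is that of locally uniform spherical convergence.

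\begin{condition}[Compactness]\label{C2}
All the $f_x$ belong to one compact family of transcendental meromorphic functions.
\end{condition}

The system is of \emph{bounded type} if there is a measurable $S\ge1$, with $\log S$ integrable, such that $\D_{S(x)}$ contains all finite critical and asymptotic values of $f_x$ and meets $f_x(\D_{S(x)})$. For a single function this just says that the singular set is bounded. The next lemma is the classical estimate of \cite{EL,RS}.

\begin{lem}\label{bdd}
A system of bounded type satisfies Condition \ref{C1} with $\tau=1$, and uniformly so if $S$ is bounded.
\end{lem}

\begin{proof}
Write $f=f_x$ and $S=S(x)$, and let $w=f(z)$ with $S<|w|<\infty$. Let $U$ be the component of $f^{-1}(\hat\C\setminus\overline\D_S)$ containing $z$. By the classification of the coverings of a punctured disk, and since $f$ is transcendental, $U$ is simply connected. It omits a point of $\D_S$, so its hyperbolic density at $z$ is at least $1/(2(|z|+S))$. A branch of $f^{-1}\circ\exp$ maps $\{\Re\xi>\log S\}$ into $U$. The Schwarz--Pick lemma gives $|f'(z)|\ge|w|\log(|w|/S)/(2(|z|+S))$, and so
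\begin{equation}\label{EL}
|f'(z)|_1\ge\frac{\log(|w|/S)}{4S}.
\end{equation}
If $z\in\J_x$ and $|f(z)|\le eS$, then $|f'(z)|_1\ge|f'(z)|_\omega/\jb{f(z)}\ge c/(4S)$.
\end{proof}

\begin{lem}\label{balanced}
The systems of \cite{MU18} satisfy Condition \ref{C1} uniformly, as well as Condition \ref{C2}.
\end{lem}

\begin{proof}
These systems have $\omega=0$, and their hypotheses include the following, uniformly in $x$:
\begin{itemize}
\item[(i)] $|f_x'(z)|\asymp\jb z^{\alpha_1}\jb{f_x(z)}^{\alpha_2}$ on $\J_x$, where $\alpha_2>0$;
\item[(ii)] $|f_x'|\le C_R$ on $\D_R\cap f_x^{-1}(\D_R)$ for every $R$;
\item[(iii)] the spherical characteristic satisfies $\mathring T(f_x,r)\ge\phi(r)$, where $\phi(r)/\log r\to\infty$.
\end{itemize}
Apply (i) and $|f_x'|\ge c$ to the infinitely many preimages of one point. This gives $\alpha_1\ge0$, so Condition \ref{C1} holds uniformly with $\tau=0$.

If $\{f_x\}$ were not normal, Zalcman's lemma \cite{Za} would give a bounded sequence $z_i$ and $r_i\to0$ such that $f_{x_i}(z_i+r_i\zeta)$ has a non-constant limit $g$. At a point where $g$ is finite and $g'\neq0$, this contradicts (ii). Finally, (iii) passes to all limit functions, so they are transcendental.
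\end{proof}

\subsection{Measurability}\label{meas}
Since $m$ is complete, the projection theorem (see \cite{Cra}) shows that fiberwise suprema of measurable functions on $X\times\C$ are measurable. Let $N(x,z)$ be the supremum over $n$ of the spherical derivatives of $f^n_x$ at $z$, with $N=\infty$ if the orbit meets a pole. By Marty's criterion, $z\notin\J_x$ if and only if $N(x,\cdot)$ is bounded on a rational disk containing $z$. Hence $\J$ is measurable. For $\varphi\in C_c(\C)$ and $w\in\J_{\theta x}$,
$$\sum_{f_x(z)=w}\varphi(z)=\lim_{r\to0}\frac1{\pi r^2}\int_{\{|f_x-w|<r\}}\varphi\,|f_x'|^2\,dA .$$
So the counting measure on $f_x^{-1}(w)$ is a measurable kernel, and sums over preimages preserve measurability. Finally, $x\mapsto f_x$ is a measurable map into a Polish space, in which the transcendental functions form a Borel set. By inner regularity there are compact families $\cK$ of transcendental functions with $m\{x:f_x\in\cK\}$ arbitrarily close to $1$.

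A measurable $B:X\to(0,\infty)$ is \emph{tempered} if $\log B(\theta^nx)=o(|n|)$ as $n\to\pm\infty$. We shall use the following standard fact.
\begin{equation}\label{temp}
\text{If $(u\circ\theta-u)^+$ or $(u\circ\theta-u)^-$ is integrable, then $e^u$ is tempered.}
\end{equation}
Indeed, $u(\theta^nx)/n$ converges in $[-\infty,\infty]$ by Birkhoff's theorem, and the limit is $0$ by recurrence.

\subsection{Mixing}
We need mixing only near points whose orbit comes back to a given disk. It is essential that $\ell$ below does not depend on $\cK$ or $R'$.

\begin{lem}\label{mixing}
For $0<r\le1$ and $R>0$ there is $\ell=\ell(r,R)$ such that, for every $k\ge\ell$, every $R'>0$ and every compact family $\cK$ of transcendental functions, there is $C$ with the following property. Suppose that $f_{\theta^jx}\in\cK$ for $0\le j<k$, and that $z_*\in\J_x$ satisfies $|z_*|\le R'$ and $|f_x^k(z_*)|\le R$. Then each $w\in\J_{\theta^kx}\cap\overline\D_R$ has a preimage $z$ under $f_x^k$ with
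$$d(z,z_*)\le r\quad\text{and}\quad|(f_x^k)'(z)|\le C.$$
\end{lem}

\begin{proof}
Choose $\ell$ with $\gamma^{-\ell}\le r/2$ and $c\gamma^\ell>32R^2/(\delta_1r)$. Fix $k,R',\cK$, and suppose that the assertion with $C=i$ fails for some $x_i,z_i,w_i$, for every $i$. Along a subsequence, $f_{\theta^jx_i}\to g_j\in\cK$, $z_i\to z_*$ and $w_i\to w$. Put $G_j=g_{j-1}\circ\dots\circ g_0$ and $U=\D(z_*,r\jb{z_*}^\omega/8)$. The points of $U$ are within $d$-distance $r/4$ of $z_*$. We claim that $G_k(\zeta)$ is defined and lies in $\D(w,\delta_1)$ for some $\zeta\in U$.

Suppose first that some $G_j$ with $j<k$ has a pole in $U$, and take $j$ minimal. Then $G_j(U)$ contains a neighborhood of $\infty$. By Picard's theorem, applied successively to $g_j,\dots,g_{k-1}$, the map $G_k$ omits at most two complex values on $U$.

Otherwise $G_k$ is meromorphic on $U$, with $|G_k(z_*)|\le R$ and $|G_k'(z_*)|\ge c\gamma^k\jb{z_*}^{-\omega}$. If it omitted $\D(w,\delta_1)$, Cauchy's estimate for $1/(G_k-w)$ would give $c\gamma^k/(2R)^2\le8/(\delta_1r)$. This proves the claim.

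Near $\zeta$ we have $f_{x_i}^k\to G_k$ uniformly. So for large $i$ the point $f_{x_i}^k(\zeta)$ lies in $\D(w_i,\delta_1)$, and $(f_{x_i}^k)'(\zeta)$ is bounded. By \eqref{koebe}, $w_i$ has a preimage within $d$-distance $r/2$ of $\zeta$ at which the derivative is bounded independently of $i$. This is a contradiction.
\end{proof}

The next lemma takes over the role played in \cite{MU18} by the second main theorem.

\begin{lem}\label{preim}
Under Condition \ref{C2} there is $T$ such that every $w\in\J_{\theta x}$ has a preimage $z$ with $|z|\le\max\{T,|w|/2\}$. Moreover, $\J_x\cap\overline\D_T\ne\emptyset$ for a.e.\ $x$.
\end{lem}

\begin{proof}
Otherwise there are $x_i$ and $w_i\in\J_{\theta x_i}$ such that $w_i$ has no preimage of modulus at most $R_i=\max\{i,|w_i|/2\}$. By \eqref{koebe}, $|f_{x_i}-w_i|\ge\delta_1$ on $\D_{R_i/3}$ for large $i$. We may suppose that $f_{x_i}\to g$, with $g$ transcendental, and that $w_i\to w\in\hat\C$. If $w\ne\infty$, then $g$ omits a disk, which is impossible. If $w=\infty$, consider
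$$F_i=\frac{w_if_{x_i}}{w_i-f_{x_i}}=\frac{w_i^2}{w_i-f_{x_i}}-w_i .$$
This function is holomorphic and $O(R_i^2)$ on $\D_{R_i/3}$, so $F_i'''\to0$ locally uniformly. But $F_i\to g$ off the poles of $g$. Hence $g'''=0$, which is again impossible.

The last assertion follows by recurrence, since $\operatorname{dist}(0,\J_x)\le\max\{T,2^{-n}\operatorname{dist}(0,\J_{\theta^nx})\}$.
\end{proof}

\section{Transfer operators}

For $t>0$ and $g\ge0$ on $\J_x$, put
$$L_{x,t}\,g(w)=\sum_{f_x(z)=w}|f_x'(z)|^{-t}g(z),\qquad w\in\J_{\theta x}.$$
Iterates of operators are written as for the maps. For $w\in\J_x$ and $q\in\R$, the spherical partition functions and their Poincar\'e series are
$$Z_{x,n}(t,w)=L^n_{\theta^{-n}x,t}\big(\jb\cdot^{-2t}\big)(w),\qquad G_x(t,q,w)=\sum_{n\ge0}e^{-qn}Z_{x,n}(t,w).$$

\begin{dfn}
The \emph{pressure} $P(t)\in[-\infty,\infty]$ is the infimum of the $q$ for which $G_x(t,q,\cdot)$ is finite on $\J_x$ for a.e.\ $x$. The \emph{uniform pressure} $P^*(t)$ is the infimum of the $q$ for which it is bounded on each $\J_x\cap\D_R$, uniformly in a.e.\ $x$. The \emph{transition parameters} are
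$$\Theta=\inf\{t>0:P(t)<\infty\},\qquad\Theta^*=\inf\{t>0:P^*(t)<\infty\}.$$
\end{dfn}

For $s<t$ we have $Z_{x,n}(t,w)\le(c\gamma^n)^{s-t}Z_{x,n}(s,w)$, so both pressures are non-increasing. By \eqref{koebe}, $Z_{x,n}(2,w)$ is at most a constant times the spherical area of the preimage of $\D(w,\delta_1)$. Hence $\Theta\le\Theta^*\le2$.

For a single function, \eqref{koebe} gives $P=P^*$. If it is hyperbolic in the usual sense, $P(t)$ is the pressure $\lim\frac1n\log Z_n(t,w)$ of \cite{BKZ12}. (If one $Z_n(t,w)$ is infinite, then all but finitely many are, by the blow-up property of Julia sets.)

A \emph{weight} is a measurable function $V:\J\to(0,\infty)$ such that, for some constant $H$,
$$|\log V_x(z)-\log V_x(z')|\le H\,d(z,z')\quad\text{whenever } d(z,z')\le1/H.$$
The transfer operator of the random metric $V_x^{1/t}|dz|$ is
$$\pf_xg=\frac{L_{x,t}(V_xg)}{V_{\theta x}}.$$
Thus $\pf_x^ng(w)=\sum_{f_x^n(z)=w}W_x^n(z)g(z)$, where $W_x^n(z)=|(f_x^n)'(z)|^{-t}V_x(z)/V_{\theta^nx}(f_x^n(z))$. The weight $\jb z^{-2t}$ corresponds to the spherical metric, up to a bounded factor.

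\begin{dfn}\label{adapted}
A weight is \emph{adapted} to $t$ if
\begin{itemize}
\item[(a)] $\log^+\|\pf_x\one\|_\infty$ is integrable,
\item[(b)] $\ep_x(R):=\sup\{\pf_x\one(w):w\in\J_{\theta x},\ |w|>R\}\to0$ as $R\to\infty$, for a.e.\ $x$,
\item[(c)] $\Lambda:=\lim\frac1n\log\|\pf_x^n\one\|_\infty>-\infty$.
\end{itemize}
It is \emph{uniformly adapted} if Condition \ref{C2} holds, $\sup_x\|\pf_x\one\|_\infty<\infty$, $\sup_x\ep_x(R)\to0$, and $\log V$ is bounded on $\J\cap(X\times\D_R)$ for each $R$.
\end{dfn}

By Kingman's theorem, $\Lambda$ exists, equals $\inf_n\frac1n\int\log\|\pf_x^n\one\|_\infty\,dm$, and is also the limit of $\frac1n\log\|\pf^n_{\theta^{-n}x}\one\|_\infty$.

For a uniformly adapted weight, Marty's criterion bounds $W^1_x(z)$ from below when $|z|,|f_x(z)|\le R$. Following the preimages given by Lemma \ref{preim}, we find $p$ and constants $c_R>0$, with $c_T=1$, such that
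\begin{equation}\label{lower}
\pf_x^n\one\ge c_Re^{-pn}\quad\text{on }\J_{\theta^nx}\cap\overline\D_R,\qquad R\ge T,\ n\ge0 .
\end{equation}
In particular, such a weight is adapted.

\begin{prop}\label{weight}
Assume Condition \ref{C1}. If $t>\Theta$ and $P(t)>-\infty$, there is a weight $V\ge\jb\cdot^{-2t}$ adapted to $t$. If Condition \ref{C1} holds uniformly, Condition \ref{C2} holds and $t>\Theta^*$, there is a uniformly adapted weight $V\ge\jb\cdot^{-2t}$.
\end{prop}

\begin{proof}
Choose $s\in(\Theta,t)$ and a real $q>P(s)$. Write $G_x=G_x(s,q,\cdot)$ and set
$$V_x(z)=G_x(z)\jb z^{-\tau(t-s)}.$$
This is a weight, by \eqref{koebe} applied to each term of $G_x$. The term $n=0$ and the inequality $\tau\le2$ give $V\ge\jb\cdot^{-2t}$. Shifting the index in the series gives $L_{x,s}G_x\le e^qG_{\theta x}$. Hence
$$L_{x,t}V_x(w)=\jb w^{-\tau(t-s)}\sum_{f_x(z)=w}|f_x'(z)|^{-s}G_x(z)\,|f_x'(z)|_\tau^{s-t}\le e^q\,\Gamma_x(|w|)^{s-t}\,V_{\theta x}(w).$$
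So $\pf_x\one(w)\le e^q\Gamma_x(|w|)^{s-t}$, which gives (a) and (b). Since $Z_{x,n}(t,w)\le V_x(w)\|\pf^n_{\theta^{-n}x}\one\|_\infty$, we have $\Lambda\ge P(t)$, which gives (c). In the uniform case take $s\in(\Theta^*,t)$ and $q>P^*(s)$.
\end{proof}

\subsection{Distortion and H\"older functions}
Fix $t$ and a weight $V$. If $w,w'\in\J_{\theta^nx}$ and $d(w,w')\le\delta_1$, the inverse branches of $f_x^n$ match the preimages of $w$ bijectively with those of $w'$. We call matched preimages $z,z'$ \emph{paired}. By \eqref{koebe} there are $K\ge1$ and $0<\delta\le\min\{\delta_1,1/(8K)\}$ such that, for $d(w,w')\le\delta$,
\begin{equation}\label{dist}
d(z,z')\le K\gamma^{-n}d(w,w'),\qquad W_x^n(z')\le e^{Kd(w,w')}W_x^n(z).
\end{equation}
In particular, $\pf_x^n\one(w')\le e^{Kd(w,w')}\pf_x^n\one(w)\le2\pf_x^n\one(w)$.

For $0<\beta\le1$, let $\cH_\beta(\J_x)$ be the Banach algebra of functions with finite norm
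$$\|g\|_\beta=\|g\|_\infty+\sup_{z\ne z'}\frac{|g(z)-g(z')|}{d(z,z')^\beta}.$$
For $\omega=0$ this norm is equivalent to that of \cite{MU18}. For $d(w,w')\le\delta$, \eqref{dist} gives
\begin{align}
|\pf_x^ng(w)-\pf_x^ng(w')|&\le2K\,d(w,w')\,\pf_x^n|g|(w)+2\sum_{f_x^n(z)=w}W_x^n(z)|g(z)-g(z')|\label{two}\\
&\le2K\,d(w,w')^\beta\,\|g\|_\beta\,\pf_x^n\one(w).\label{loc}
\end{align}
Consequently, with $K_1=1+2K+2/\delta$,
\begin{equation}\label{norm}
\|\pf_x^ng\|_\beta\le K_1\|\pf_x^n\one\|_\infty\|g\|_\beta .
\end{equation}

\section{Random Gibbs states}

A \emph{random conformal measure} for $(t,V)$ is a measurable family of probability measures $\nu_x$ on $\J_x$ such that $\pf_x^*\nu_{\theta x}=\lambda_x\nu_x$ for some factors $\lambda_x\in(0,\infty)$. We then put $\lambda_x^n=\lambda_x\cdots\lambda_{\theta^{n-1}x}$ and $\npf_x=\lambda_x^{-1}\pf_x$. The following theorem is proved in Sections \ref{sec-coupling} and \ref{sec-dens}.

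\begin{thm}\label{pfr}
Consider a hyperbolic transcendental random system and a weight $V$ adapted to $t$. For every $0<\beta\le1$ the following hold.
\begin{enumerate}
\item There is a unique random conformal measure $\nu$, and $\log\lambda$ is integrable.
\item There is a unique measurable $\rho$ with $\rho_x\in\cH_\beta(\J_x)$, $\nu_x(\rho_x)=1$ and $\npf_x\rho_x=\rho_{\theta x}$. It is strictly positive.
\item There are $\vth<1$ and a tempered $B$ such that $\|\rho_x\|_\beta\le B(x)$ and
$$\big\|\npf_x^ng-\nu_x(g)\rho_{\theta^nx}\big\|_\beta\le B(x)\vth^n\|g\|_\beta,\qquad g\in\cH_\beta(\J_x),\ n\ge0 .$$
\end{enumerate}
If $V$ is uniformly adapted, then moreover
\begin{enumerate}
\item[(4)] $B$, $\lambda$ and $1/\lambda$ are bounded.
\end{enumerate}
\end{thm}

In the setting of \cite{MU18}, and for $t>\varrho/(\alpha_1+\alpha_2)$, Proposition 2.3 of that paper states that $\pf_x\one(w)\le M_0\jb w^{-(\alpha_2-\tau)t}$ for $V=\jb\cdot^{-\tau t}$ and a suitable $\tau<\alpha_2$. By Lemma \ref{balanced} this weight is uniformly adapted. So Theorem \ref{pfr} contains \cite[Theorems 3.1 and 5.1]{MU18}. Our main result is the following.

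\begin{thm}\label{main}
Consider a hyperbolic transcendental random system satisfying Condition \ref{C1}, for instance one of bounded type.
\begin{itemize}
\item[(A)] If $t>\Theta$ and $P(t)>-\infty$, then (1)--(3) hold for some weight $V\ge\jb\cdot^{-2t}$.
\item[(B)] If Condition \ref{C1} holds uniformly, Condition \ref{C2} holds and $t>\Theta^*$, then (1)--(4) hold for a uniformly adapted weight $V\ge\jb\cdot^{-2t}$.
\item[(C)] Conversely, if (1)--(3) hold for a weight $V\ge\jb\cdot^{-2t}$, then $P(t)=\int\log\lambda\,dm$. In particular, $P(t)$ is finite and $t\ge\Theta$. If also (4) holds and $V$ is bounded on each $\J\cap(X\times\D_R)$, then $t\ge\Theta^*$.
\item[(D)] If the system is of bounded type and $t<\Theta$, then no weight $V\ge\jb\cdot^{-2t}$ admits a random conformal measure with $\log^+\lambda$ integrable.
\end{itemize}
\end{thm}

When $X$ is a point, (B) and (C) together with Section \ref{sec-clt} give:

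\begin{cor}\label{det}
Let $f$ be any transcendental meromorphic function whose postsingular set has bounded closure disjoint from the Julia set. For every $t>\Theta$ there is a metric in which the transfer operator has a spectral gap on $\cH_\beta$, with simple leading eigenvalue $e^{P(t)}$. In this metric there is a unique conformal probability measure. It is equivalent to an invariant probability measure which has exponential decay of correlations and satisfies the central limit theorem.
\end{cor}

For (D) we need one more lemma.

\begin{lem}\label{support}
For a system of bounded type, every random conformal measure satisfies $\operatorname{supp}\nu_x=\J_x$ for a.e.\ $x$.
\end{lem}

\begin{proof}
Put $\Sigma_x=\operatorname{supp}\nu_x$. Conformality gives $f_x^{-1}(\Sigma_{\theta x})\subset\Sigma_x$, so these sets are unbounded. Suppose that $z\in\J_x$ is the center of a disk $U$ with $\overline U\cap\Sigma_x=\emptyset$. Then $f_x^n(U)$ misses $\Sigma_{\theta^nx}$, so by induction no $f_x^n$ has a pole in $U$.

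For large $R$, the set $\mathcal N$ of those $n$ for which $S(\theta^nx)\le R$ and some $w_n\in\Sigma_{\theta^{n+1}x}\cap\D_R$ exists has positive density. By \eqref{koebe}, $f_x^{n+1}(U)$ misses $\D(w_n,\delta_1)$ for large $n\in\mathcal N$. So the functions $F_n=1/(f_x^{n+1}-w_n)$ are uniformly bounded and have no zeros on $U$. Since $|F_n'(z)|=|(f_x^{n+1})'(z)||F_n(z)|^2$ is bounded, $F_n(z)\to0$. By the theorems of Montel and Hurwitz, $f_x^{n+1}\to\infty$ locally uniformly on $U$ along $\mathcal N$.

Thus, for large $n\in\mathcal N$, the map $f_x^n$ sends a fixed disk about $z$ into a simply connected domain omitting a point of $\D_R$, as in the proof of Lemma \ref{bdd}. By the Schwarz--Pick lemma, $|(f_x^n)'(z)|_1$ is bounded along $\mathcal N$. On the other hand,
$$\log|(f_x^n)'(z)|_1=\sum_{j<n}\log|f_{\theta^jx}'(f_x^j(z))|_1 .$$
The negative terms add up to $O(n)$, by Lemma \ref{bdd} and Birkhoff's theorem. The terms with $j\in\mathcal N$ tend to $+\infty$ by \eqref{EL}. So the sum tends to $+\infty$, a contradiction.
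\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(A) and (B) follow from Proposition \ref{weight} and Theorem \ref{pfr}.

In (C), the functions $g_x=\jb\cdot^{-2t}/V_x$ take values in $(0,1]$ and have uniformly bounded H\"older norms. With $y=\theta^{-n}x$, assertion (3) gives
$$Z_{x,n}(t,w)=V_x(w)\,\lambda_y^n\,\big(\nu_y(g_y)\rho_x(w)+O(B(y)\vth^n)\big).$$
The last factor is bounded in $n$, and its upper limit is positive by recurrence. Birkhoff's theorem now gives $P(t)=\int\log\lambda\,dm$. Under the additional assumptions, the same formula gives $P^*(t)\le\log\sup\lambda$.

In (D), suppose that such a measure exists. Integrating $\pf_y^n\one$ against $\nu_x$ and using \eqref{dist}, we get
$$Z_{x,n}(t,w)\le V_x(w)\pf_y^n\one(w)\le\frac{2V_x(w)\lambda_y^n}{\nu_x\{w':d(w,w')<\delta\}}.$$
The denominator is positive by Lemma \ref{support}. Hence $P(t)<\infty$, contrary to $t<\Theta$.
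\end{proof}

\begin{rem}
The Gibbs state $\mu_x=\rho_x\nu_x$ does not depend on the adapted weight. Indeed, let $V,V'$ be adapted, and put $V''=V+V'$ and $g=V/V''$. Then $\pf_x''\one\le\max\{\pf_x\one,\pf_x'\one\}$ and $\pf_x''(g_x\varphi)=g_{\theta x}\pf_x\varphi$. The first relation gives (a) and (b) for $V''$. The second gives (c), by (1)--(3) for $V$. It also shows, by uniqueness, that $\nu_x=g_x\nu_x''/\nu_x''(g_x)$ and $\rho_x''=g_x\rho_x/\nu_x''(g_x)$. So $\mu''=\mu$, and likewise $\mu''=\mu'$.
\end{rem}

\section{Backward orbits and contraction by coupling}\label{sec-coupling}

In this section and the next, $V$ is adapted and $\beta$ is fixed. The \emph{uniform case} is that of a uniformly adapted weight. We divide $\pf_x$ and $W^1_x$ by $M_x=\max\{1,\|\pf_x\one\|_\infty\}$ and keep the same notation. Since $\log M$ is integrable, and bounded in the uniform case, this does not affect Theorem \ref{pfr}. Now $\pf_x\one\le1$, so the numbers $a_n(x)=\|\pf_x^n\one\|_\infty$ satisfy
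\begin{equation}\label{mono}
a_0=1,\qquad 0<a_{n+1}(x)\le\min\{a_n(x),a_n(\theta x)\}.
\end{equation}
Fix $p>p'>-\Lambda\ge0$. In the uniform case take $p$ so large that \eqref{lower} holds. Then $a_n\ge e^{-pn}$ for all $n$ in that case. When $x$ is fixed we write $h_n=\pf_x^n\one$ and $\J_n=\J_{\theta^nx}$.

\begin{prop}\label{contr}
There are $C>0$, $\vth_0<1$ and a measurable $\Delta\ge1$, with $e^\Delta$ tempered, such that for all $n\ge\Delta(x)$ we have $a_n(x)\ge e^{-pn}$ and
$$\Big|\frac{\pf_x^ng(w)}{h_n(w)}-\frac{\pf_x^ng(w')}{h_n(w')}\Big|\le C\|g\|_\beta\Big(\vth_0^n+\frac{e^{-4pn}}{h_n(w)}+\frac{e^{-4pn}}{h_n(w')}\Big)$$
for all $g\in\cH_\beta(\J_x)$ and $w,w'\in\J_n$. In the uniform case $\Delta$ is constant.
\end{prop}

The quotients are expectations. For $w\in\J_n$, let $\PP_n^w$ give mass $W_x^n(z_0)/h_n(w)$ to each orbit $(z_0,\dots,z_n)$ with $z_j=f_x^j(z_0)$ and $z_n=w$. Then $\pf_x^ng(w)/h_n(w)$ is the mean of $g(z_0)$. For $i\le n$ and $f^{n-i}_{\theta^ix}(z)=w$ we have
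\begin{equation}\label{markov}
\PP_n^w(z_i=z)=W_{\theta^ix}^{n-i}(z)\,h_i(z)/h_n(w).
\end{equation}
Given $z_i=z$, the law of $(z_0,\dots,z_i)$ is $\PP_i^z$. We compare orbits by means of the distance
$$\bar d(z,z')=\min\{1,(d(z,z')/\delta)^\beta\}.$$
Note that $|g(z)-g(z')|\le2\|g\|_\beta\,\bar d(z,z')$.

\subsection{Good times}
Put $\eta=1/40$, $Q=p/\eta$ and $r=2^{-1-1/\beta}\delta$. Fix $0<\ep<e^{-Q}$ with $2\ep^\eta\le e^{-4p}$. We make the following choices in this order, so that each of the sets $X_1,X_2,X_3$ has measure greater than $1-\eta$.
\begin{itemize}
\item Choose $R$, and let $X_1=\{x:\ep_x(R)\le\ep\}$.
\item Choose $k\ge\ell(r,R)$ with $K\gamma^{-\beta k}\le1/4$, and put $\xi=e^{-Q(k+1)}$.
\item Choose $R'$, and let $X_2=\{x:\ep_x(R')\le\xi/2\}$.
\item Choose a compact family $\cK$ of transcendental functions and $A\ge1$. Let $X_3$ be the set of $x$ such that $f_{\theta^ix}\in\cK$ and $M_{\theta^ix}\le A$ for $0\le i<k$, such that $V_x\ge1/A$ on $\J_x\cap\overline\D_{3(1+R')}$, and such that $V_{\theta^kx}\le A$ on $\J_{\theta^kx}\cap\overline\D_R$.
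\end{itemize}
This is possible by Definition \ref{adapted}(b) and Section \ref{meas}. In the uniform case we arrange that $X_1=X_2=X_3=X$.

Given $x$, call an integer $j\ge k+1$ \emph{good} if
$$\theta^{j-1}x\in X_1,\quad\theta^{j-k-1}x\in X_2,\quad\theta^{j-k}x\in X_3,\quad a_j\ge e^{-Q}a_{j-1},\quad a_j\ge\xi a_{j-k-1}.$$

\begin{lem}\label{many}
There is $\Delta$, with the properties stated in Proposition \ref{contr}, such that for $n\ge\Delta(x)$ we have $a_n(x)\ge e^{-pn}$ and at most $15\eta n$ integers in $[1,n]$ are not good.
\end{lem}

\begin{proof}
Let $b_n(x)$ be the number of $i\in[0,n)$ with $\theta^ix\notin X_1\cap X_2\cap X_3$. The functions
$$u_1=\sup_{n\ge0}(-\log a_n-p'n),\qquad u_2=\sup_{n\ge0}(b_n-3\eta n)$$
are finite, by the theorems of Kingman and Birkhoff. We have $u_1\circ\theta\le u_1+p'$ by \eqref{mono}, and $u_2\circ\theta\le u_2+1$. Put $\Delta=u_1/(p-p')+(u_2+k)/\eta$. Then $e^\Delta$ is tempered by \eqref{temp}. In the uniform case put $\Delta=k/\eta$ instead.

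For $n\ge\Delta$ we have $a_n\ge e^{-pn}$, $b_n\le4\eta n$ and $k\le\eta n$. So each of the first three requirements excludes at most $4\eta n$ integers. The sums
$$\sum_{j=1}^n\log\frac{a_{j-1}}{a_j}\le pn,\qquad\sum_{j=k+1}^n\log\frac{a_{j-k-1}}{a_j}\le(k+1)pn$$
have non-negative terms. So each of the last two requirements excludes at most $\eta n$ integers.
\end{proof}

\begin{lem}\label{doeblin}
There is $b\in(0,1/2]$, independent of $x$, with the following property. If $j$ is good and $w,w'\in\J_j\cap\overline\D_R$, then independent orbits with laws $\PP_j^w$ and $\PP_j^{w'}$ satisfy $\E\,\bar d(z_{j-k},z'_{j-k})\le1-b$.
\end{lem}

\begin{proof}
Put $i=j-k$. Outside $\overline\D_R$ we have $h_j\le\ep a_{j-1}<a_j$. So the continuous function $h_j$ attains its maximum $a_j$ at some $w_*\in\J_j\cap\overline\D_R$. Since $h_j=\pf_{\theta^ix}^kh_i$ and $\pf_{\theta^ix}^k\one\le1$, some preimage $z_*\in\J_i$ of $w_*$ satisfies $h_i(z_*)>a_j/2$. Outside $\overline\D_{R'}$ we have $h_i\le\xi a_{i-1}/2\le a_j/2$. Hence $|z_*|\le R'$.

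By Lemma \ref{mixing}, $w$ has a preimage $z\in\J_i$ with $d(z,z_*)\le r$ and $|(f_{\theta^ix}^k)'(z)|\le C$. Then $|z|\le3(1+R')$, so $W_{\theta^ix}^k(z)\ge C^{-t}A^{-k-2}$. Also $h_i(z)\ge a_j/4$ by \eqref{dist}, while $h_j(w)\le a_j$. Thus \eqref{markov} gives
$$\PP_j^w\big(d(z_i,z_*)\le r\big)\ge b_0:=\tfrac14C^{-t}A^{-k-2}.$$
The same holds for $w'$. With probability at least $b_0^2$ we therefore have $d(z_i,z_i')\le2r$, and then $\bar d(z_i,z_i')\le1/2$. Take $b=b_0^2/2$.
\end{proof}

\subsection{The coupling}
For two orbits of length $n$, let $N_n$ be the number of good $j\le n$ with $|z_j|\le R$ and $|z_j'|\le R$. Put $\zeta=(1-b)^{-1/k}>1$.

\begin{lem}\label{coupling}
For all $n\ge0$ and $w,w'\in\J_n$ there is a coupling of $\PP_n^w$ and $\PP_n^{w'}$ such that
$$\E\big[\zeta^{N_n}\bar d(z_0,z_0')\big]\le2K\,\bar d(w,w').$$
\end{lem}

\begin{proof}
Suppose first that $\bar d(w,w')<1$. By \eqref{dist}, the probabilities of paired orbits differ by a factor of at most $e^{2Kd(w,w')}$. So there is a coupling under which the two orbits are paired, except with probability at most $2Kd(w,w')\le\bar d(w,w')/4$. For this coupling,
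\begin{equation}\label{close}
\E\,\bar d(z_{n-j},z'_{n-j})\le\big(K\gamma^{-\beta j}+\tfrac14\big)\,\bar d(w,w'),\qquad0\le j\le n.
\end{equation}

We now use induction on $n$. If $n\le k$, then $N_n=0$. The assertion then follows from \eqref{close} when $\bar d(w,w')<1$, and it is trivial when $\bar d(w,w')=1$. Let $n>k$.

\emph{Case 1: either $\bar d(w,w')<1$, or $n$ is good and $|w|,|w'|\le R$.} We can couple $z_{n-k}$ and $z'_{n-k}$ so that
$$\E\,\bar d(z_{n-k},z'_{n-k})\le(1-b)\,\bar d(w,w').$$
This follows from \eqref{close} if $\bar d(w,w')<1$, and from Lemma \ref{doeblin} otherwise. Conditionally on these two points, continue with the coupling given by the induction hypothesis. Since $N_n\le N_{n-k}+k$ and $\zeta^k(1-b)=1$, the assertion follows.

\emph{Case 2: otherwise.} Then $\bar d(w,w')=1$ and $N_n=N_{n-1}$. Choose $z_{n-1}$ and $z'_{n-1}$ independently and continue by induction. The expectation is at most $2K$.
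\end{proof}

\begin{proof}[Proof of Proposition \ref{contr}]
Let $n\ge\Delta(x)$, and let $I\subset[1,n]$ be a set of good times. Each $\pf_{\theta^{j-1}x}\one$ is at most $1$, and for $j\in I$ it is at most $\ep$ outside $\overline\D_R$. Hence
$$\PP_n^w\big(|z_j|>R\text{ for all }j\in I\big)\le\ep^{\#I}/h_n(w).$$
Summing over $I$, we see that $|z_j|>R$ holds at $\eta n$ or more good times with probability at most $2^n\ep^{\eta n}/h_n(w)\le e^{-4pn}/h_n(w)$. If this happens for neither orbit, then $N_n\ge(1-17\eta)n\ge n/2$ by Lemma \ref{many}. The coupling of Lemma \ref{coupling} therefore satisfies
$$\E\,\bar d(z_0,z_0')\le2K\zeta^{-n/2}+\frac{e^{-4pn}}{h_n(w)}+\frac{e^{-4pn}}{h_n(w')}.$$
This proves the proposition with $\vth_0=\zeta^{-1/2}$.
\end{proof}

\section{Conformal measures, uniform bounds and invariant densities}\label{sec-dens}

Below, $C$ denotes constants independent of $x$, $n$ and $g$.

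\begin{prop}\label{conf}
There is a random conformal measure $\nu$. Moreover, there are $\vth_2<1$ and a tempered $B_1$, constant in the uniform case, such that
\begin{equation}\label{ker}
\|\pf_x^ng\|_\beta\le B_1(x)\vth_2^n\,a_n(x)\|g\|_\beta\quad\text{whenever }\nu_x(g)=0,\ n\ge0.
\end{equation}
\end{prop}

\begin{proof}
For $n\ge1$ the function $h_n$ vanishes at infinity, so it has a maximum point $w_n$. Consider the probability measures $\nu^{(n)}(g)=\pf_x^ng(w_n)/a_n$. Let $\|g\|_\beta\le1$ and $n\ge\Delta(x)$. Proposition \ref{contr} with $w'=w_n$ gives
$$|\pf_x^ng-\nu^{(n)}(g)h_n|\le C(\vth_0^nh_n+e^{-4pn}).$$
Apply $\pf_{\theta^nx}$, evaluate at $w_{n+1}$ and divide by $a_{n+1}\ge e^{-p(n+1)}$. This yields $|\nu^{(n+1)}(g)-\nu^{(n)}(g)|\le C\vth_1^n$, where $\vth_1=\max\{\vth_0,e^{-p}\}$.

In particular, $(\nu^{(n)})$ is a Cauchy sequence for the bounded Lipschitz distance. This distance is complete on the probability measures of the complete separable space $(\J_x,d)$; see \cite[Section 11.5]{Du}. So $\nu^{(n)}$ converges weakly to a probability measure $\nu_x$, and
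\begin{equation}\label{point}
|\pf_x^ng-\nu_x(g)h_n|\le C(\vth_1^nh_n+e^{-4pn})\le2C\vth_1^na_n,\qquad n\ge\Delta(x).
\end{equation}
For H\"older $g\ge0$ it follows that $\nu_x(g)=\lim\|\pf_x^ng\|_\infty/a_n(x)$, so $\nu$ is measurable. Applying this formula at $\theta x$ to $\pf_x\one$ and to $\pf_xg$, we get
$$\lambda_x:=\nu_{\theta x}(\pf_x\one)=\lim_{n\to\infty}\frac{a_{n+1}(x)}{a_n(\theta x)},\qquad\nu_{\theta x}(\pf_xg)=\lambda_x\nu_x(g).$$
Since $0<\pf_x\one\le1$, we have $0<\lambda_x\le1$. Thus $\nu$ is conformal.

Now let $\nu_x(g)=0$, $\|g\|_\beta\le1$ and $n\ge2\Delta(x)$. Put $j=\lceil n/2\rceil$ and $u=\pf_x^jg$. Suppose that $d(w,w')\le\delta/K$, so that paired preimages in $\J_j$ are $\delta$-close. Apply \eqref{two} to $\pf_{\theta^jx}^{n-j}u$, bounding $|u|$ by \eqref{point} and $|u(z)-u(z')|$ by \eqref{loc}. We obtain
$$|\pf_x^ng(w)-\pf_x^ng(w')|\le C\,d(w,w')^\beta\big(\vth_1^ja_n+e^{-4pj}+\gamma^{-\beta(n-j)}a_n\big).$$
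Here $e^{-4pj}\le e^{-pn}a_n$. The supremum norm, and the pairs with $d(w,w')>\delta/K$, are controlled by \eqref{point}. So $\|\pf_x^ng\|_\beta\le C\vth_2^na_n$ for some $\vth_2<1$. For $n<2\Delta(x)$ use \eqref{norm}. This gives \eqref{ker} with $B_1=C\vth_2^{-2\Delta}$.
\end{proof}

It remains to compare $a_n(x)$ with $\lambda_x^n$.

\begin{prop}\label{bounds}
We have $\int\log\lambda\,dm=\Lambda$. For every $\kappa>0$, the function $\sup_{n\ge0}e^{-\kappa n}a_n(x)/\lambda_x^n$ is finite and tempered. In the uniform case, $1/\lambda_x$ and $a_n(x)/\lambda_x^n$ are bounded.
\end{prop}

\begin{proof}
Since $\lambda_x^n=\nu_{\theta^nx}(h_n)\le a_n(x)$, we have $\int\log\lambda\,dm\le\Lambda$. The functions $\varphi_n=\log(a_{n+1}/a_n\circ\theta)$ are integrable and non-positive, and they converge to $\log\lambda$. Moreover,
$$\sum_{j<n}\int\varphi_j\,dm=\int\log a_n\,dm\ge n\Lambda.$$
By Fatou's lemma, $\int\log\lambda\,dm\ge\limsup\int\varphi_n\,dm\ge\Lambda$.

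It follows that $u(x)=\sup_{n\ge0}\big(\log(a_n(x)/\lambda_x^n)-\kappa n\big)$ is finite. By \eqref{mono}, $u\le u\circ\theta-\log\lambda$. So $e^u$ is tempered by \eqref{temp}.

In the uniform case, put $\ep_0=e^{-p}/2$ and choose $R_0\ge T$ with $\sup_y\ep_y(R_0)\le\ep_0$. The function $\pf_{\theta x}^n\one$ is a sum over orbits $(z_1,\dots,z_{n+1})$ with $z_j\in\J_j$. Sort them by the least $j\ge2$ with $|z_j|\le R_0$, if there is one. This gives
$$\pf_{\theta x}^n\one\le\ep_0^n+\sum_{j=2}^{n+1}\ep_0^{j-2}\,\pf_{\theta^jx}^{n+1-j}\one_{\overline\D_{R_0}}.$$
By \eqref{lower}, $\one_{\overline\D_{R_0}}\le c_{R_0}^{-1}e^{pj}h_j$ on $\J_j$, and $\ep_0^n\le e^pa_{n+1}(x)$. Hence $a_n(\theta x)\le Ca_{n+1}(x)$, and so $\lambda_x\ge1/C$.

Finally, apply \eqref{ker} at $\theta x$ to $\pf_x\one-\lambda_x$, whose norm is at most $K_1+1$. We get
$$a_{n+1}(x)\le(\lambda_x+C\vth_2^n)\,a_n(\theta x)\le\lambda_x(1+C'\vth_2^n)\,a_n(\theta x).$$
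By induction, $a_n(x)/\lambda_x^n\le\prod_{j\ge0}(1+C'\vth_2^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pfr}]
Choose $\kappa>0$ with $\vth=e^\kappa\vth_2<1$. By Propositions \ref{conf} and \ref{bounds} there is a tempered $B_2$, bounded in the uniform case, such that
\begin{equation}\label{gap}
\|\npf_x^ng\|_\beta\le B_2(x)\vth^n\|g\|_\beta\quad\text{whenever }\nu_x(g)=0.
\end{equation}
Define
$$\rho_x=\lim_{n\to\infty}\npf_{\theta^{-n}x}^n\one=\one+\sum_{n\ge0}\npf_{\theta^{-n}x}^n\big(\npf_{\theta^{-n-1}x}\one-\one\big).$$
By \eqref{gap} and \eqref{norm}, the $n$-th term has norm at most $\vth^nB_2(\theta^{-n}x)(1+K_1/\lambda_{\theta^{-n-1}x})$. Both $B_2$ and $1/\lambda$ are tempered. So the series converges in $\cH_\beta$, and $\|\rho_x\|_\beta$ has a tempered bound, which is constant in the uniform case. Clearly $\rho\ge0$ is measurable, $\nu_x(\rho_x)=1$ and $\npf_x\rho_x=\rho_{\theta x}$. Applying \eqref{gap} to $g-\nu_x(g)\rho_x$ gives (3), and (4) follows as well.

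To prove positivity, let $w\in\J_x$, and choose $w_*$ with $\rho_x(w_*)>0$. For every $n$, some preimage $z_*\in\J_{\theta^{-n}x}$ of $w_*$ has $\rho_{\theta^{-n}x}(z_*)>0$. For large $n$, Lemma \ref{mixing}, applied to a finite family $\cK$, gives a preimage $z$ of $w$ with $d(z,z_*)\le\delta$. By \eqref{dist} and the definition of $\rho$, we have $\rho_{\theta^{-n}x}(z)\ge\rho_{\theta^{-n}x}(z_*)/2$. Hence $\rho_x(w)>0$.

If $\rho'$ is another density as in (2), then $\|\rho_x'-\rho_x\|_\beta\le\vth^nB_2(y)\|\rho'_y-\rho_y\|_\beta$ with $y=\theta^{-n}x$. By recurrence this tends to $0$ along a subsequence, so $\rho'=\rho$. If $\nu'$ is another conformal measure, put $s_n=\nu'_{\theta^nx}(\rho_{\theta^nx})$. By (3), for H\"older $g$,
$$\nu_x'(g)=\frac{\nu'_{\theta^nx}(\npf_x^ng)}{\nu'_{\theta^nx}(\npf_x^n\one)}=\frac{\nu_x(g)s_n+o(1)}{s_n+o(1)}.$$
Since $\rho>0$, recurrence gives $\limsup s_n>0$. Thus $\nu'=\nu$.
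\end{proof}

\section{Exponential decay of correlations and CLT}\label{sec-clt}

The stochastic laws now follow as in \cite[Section 6]{MU18}. Let $V$ be adapted, and put $\mu_x=\rho_x\nu_x$ and $\mu=\int\mu_x\,dm$. Let $F(x,z)=(\theta x,f_x(z))$.

\begin{thm}\label{decay}
The measure $\mu$ is $F$-invariant and ergodic. If $h\in\cH_\beta(\J_x)$, $\mu_x(h)=0$ and $g\in L^1(\nu_{\theta^nx})$, then
$$\Big|\int(g\circ f_x^n)\,h\,d\mu_x\Big|\le B(x)^2\vth^n\|h\|_\beta\|g\|_{L^1(\nu_{\theta^nx})}.$$
\end{thm}

\begin{proof}
For any H\"older $h$, conformality shows that the integral equals $\int g\,\npf_x^n(h\rho_x)\,d\nu_{\theta^nx}$. Taking $h=\one$ gives invariance, and Theorem \ref{pfr}(3) gives the estimate. If $g$ is bounded and $F$-invariant, the estimate shows that $\mu_x(g_xh)=0$ for every H\"older $h$ with $\mu_x(h)=0$. So $g$ depends only on $x$, and it is constant because $\theta$ is ergodic.
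\end{proof}

\begin{thm}\label{clt}
Let $V$ be uniformly adapted. Let $\psi:\J\to\R$ be bounded and measurable, with $\int\|\psi_x\|_\beta\,dm<\infty$ and $\mu_x(\psi_x)=0$ for a.e.\ $x$. If $\psi$ is not of the form $u-u\circ F$ with $u\in L^2(\mu)$, then $n^{-1/2}\sum_{j<n}\psi\circ F^j$ converges in law, under $\mu$, to a non-degenerate centered Gaussian.
\end{thm}

\begin{proof}
Let $U^*$ be the adjoint of $g\mapsto g\circ F$ on $L^2(\mu)$. Then $(U^{*n}\psi)_{\theta^nx}=\npf_x^n(\psi_x\rho_x)/\rho_{\theta^nx}$. Hence
$$\|U^{*n}\psi\|_{L^2(\mu)}^2\le\|\psi\|_\infty\|U^{*n}\psi\|_{L^1(\mu)}\le\|\psi\|_\infty\,(\sup B)^2\,\vth^n\int\|\psi_x\|_\beta\,dm .$$
So $\sum_n\|U^{*n}\psi\|_{L^2(\mu)}<\infty$. For an ergodic system this implies the assertion, by Gordin's theorem \cite{Go}.
\end{proof}

\section{Appendix: Examples and sharpness of the hypotheses}

\subsection{Two classical families}

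\begin{exam}[Julia sets that meet no fixed disk]
Let $f_x(z)=\chi(x)e^z$, where $0<\chi\le1/6$ and $\log\log(1/\chi)$ is integrable. All postsingular values lie in $\D_{1/2}$, and $\J_x\subset\{\Re z\ge\log(1/\chi(x))\}$. On $\J_x$ we have $|f_x'|=|f_x|\ge\log6$. So the system is hyperbolic and of bounded type.

For $t>1$ we have $L_{x,t}\jb\cdot^{-t}\le C\jb\cdot^{-t}$, whence $\Theta\le1$. Each $w\in\J_{\theta x}$ has a preimage with $\jb z\le C\log(1/\chi(x))\jb w^{1/2}$. Along the resulting backward orbit of length $n$, Birkhoff's theorem gives $\sum_j\log\jb{z_j}=O(n)$. So $P(t)>-\infty$, and Theorem \ref{main}(A) applies for all $t>1$. If $\operatorname{ess\,inf}\chi=0$, no disk meets almost all the $\J_x$, and the system is not covered by \cite{MU18}.
\end{exam}

In the remaining examples $X$ is a point, and we write $L=L_{x,t}$. If (1)--(3) hold for some weight $V$, put $\tilde\nu=\nu/V$ and $\tilde\rho=V\rho>0$. Then
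\begin{equation}\label{eucl}
\lambda^{-n}L^ng\to\tilde\nu(g)\tilde\rho\quad\text{pointwise, for every compactly supported }g\in\cH_\beta .
\end{equation}

\begin{exam}[Condition \ref{C1} cannot be omitted]\label{ex-tan}
\emph{The function $f(z)=z+\tan z$ is hyperbolic with $\omega=0$, and $P(t)$ is finite for $t\ge2$. But (1)--(3) hold for no $t$ and no weight.}

The upper and lower half-planes are invariant, so $\J\subset\R$. On $\R$ we have $f'=2+\tan^2z\ge2$. At a critical point $\tan z=\pm i\sqrt2$, so the critical values lie outside the strip $\{|\Im z|<1\}$. There is no finite asymptotic value, since $\tan z$ cannot tend to $\infty$ along a curve going to $\infty$. As $|\Im f(z)|\ge|\Im z|$, the strip contains its preimage. So all inverse branches of all iterates are defined on it, and $f$ is hyperbolic. We know that $P(t)<\infty$ for $t\ge2$, and the fixed point $0$ gives $P(t)>-\infty$.

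Suppose that (1)--(3) hold. The operator $L$ commutes with composition by $\sigma(z)=z+\pi$. So \eqref{eucl} gives $\tilde\nu(g\circ\sigma)\tilde\rho=\tilde\nu(g)\,\tilde\rho\circ\sigma$. Hence there is $b>0$ with $\tilde\rho\circ\sigma=b\tilde\rho$ and $\tilde\nu(g\circ\sigma)=b\tilde\nu(g)$. Then $\mu=\tilde\rho\tilde\nu$ is a $\sigma$-invariant probability measure on $\R$, which is absurd.
\end{exam}

\subsection{Poles of unbounded multiplicity}
Let $p_1\ge100$, $p_{j+1}\ge2p_j$ and $0<r_j\le p_j/10$, and let $n_j\ge j+1$ be integers. Put
$$f=\sum_{j\ge1}\varphi_j,\qquad\varphi_j(z)=\Big(\frac{r_j}{z-p_j}\Big)^{n_j},\qquad U_j=\D(p_j,2r_j).$$
The disks $\D(p_j,3r_j)$ are disjoint. We have $|f|\le1/2$ outside $\bigcup U_j$, and $|f-\varphi_j|\le1/2$ on $\D(p_j,3r_j)$. Hence $|f'-\varphi_j'|\le1/r_j$ on $U_j$. By the argument principle, a point $w$ with $|w|\ge2$ has exactly $n_j$ preimages in each $U_j$, and no others. Since $|\varphi_j'|=(n_j/r_j)|\varphi_j|^{1+1/n_j}$, these preimages satisfy
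\begin{equation}\label{poles}
|f'(z)|\ge\frac{2|w|-3}{r_j},\qquad|f'(z)|=\frac{n_j}{r_j}|w|^{1+1/n_j}\big(1+O(1/|w|)\big),
\end{equation}
with an absolute implied constant. So all finite singular values lie in $\overline\D_2$. Also $f(\D_3)\subset\D_1$. Thus $f$ is of bounded type and hyperbolic in the usual sense. Its Julia set is the union of the non-empty compact sets $\J\cap U_j$.

Entire functions with finite pressure at the transition parameter were constructed in \cite{MZ}. The next example shows that the formalism itself can break down at such a parameter.

\begin{exam}[The endpoint cannot be included]\label{ex-end}
\emph{Let $n_j=p_j$ be integers growing sufficiently fast, and let $r_j=(1-2^{-j})^2$. Then $\Theta=1/2$ and $P(1/2)=0$. But at $t=1/2$, (1)--(3) hold for no weight.}

By \eqref{poles}, on $\J\cap U_i$ we have
$$L\one_{U_j}=p_j^{1-t}\,r_j^t\,p_i^{-t-t/p_j}\big(1+O(1/p_i)\big).$$
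Let $A_i$ be the minimum of $L\one_{U_i}$ on $\J\cap U_i$. Then $L^n\one_{U_i}\ge A_i^n$ there, so $P(t)\ge\log A_i$. As $i\to\infty$, we have $A_i\to\infty$ for $t<1/2$ and $A_i\to1$ for $t=1/2$. So $\Theta\ge1/2$ and $P(1/2)\ge0$.

Now let $t=1/2$, and let $h=4^{-j^2}p_j^{-1/2}$ on $U_j$. Separating the terms $j<i$, $j=i$ and $j>i$, we get on $\J\cap U_i$
$$\frac{Lh}{h}\le\big(1+O(1/p_i)\big)\Big(4^{i^2}p_i^{-1/(2p_{i-1})}+(1-2^{-i})+2^{-i-2}\Big),$$
where the first summand is absent for $i=1$. Choose the $p_i$ inductively so large that the right side is at most $1-2^{-i-2}$ and that $\jb\cdot^{-1}\le h$. Then $Z_n(1/2,\cdot)\le h$ for all $n$. So $P(1/2)=0$ and $\Theta=1/2$.

Suppose that (1)--(3) hold. By \eqref{eucl}, $\lambda\ge A_i$ for all $i$, so $\lambda\ge1$. On the other hand, $\sum_nL^n(h-Lh)\le h$, and $h-Lh$ is at least a positive multiple of $\one_{U_i}$. Thus $L^n\one_{U_i}\to0$. By \eqref{eucl}, $\nu(U_i)=0$ for every $i$, a contradiction.
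\end{exam}

\begin{exam}[The usual metrics do not suffice]\label{ex-power}
\emph{Let $n_j=j+1$, $p_j=100^{j^3}$ and $r_j=p_j/10$. Then $\Theta=0$, so Corollary \ref{det} applies for all $t>0$. But for $0<t\le2$, the transfer operator is bounded in none of the metrics $\jb z^{-\tau}|dz|$.}

By \eqref{poles}, $L\one_{U_j}\asymp(j+1)^{1-t}p_j^t\,p_i^{-t-t/(j+1)}$ on $\J\cap U_i$. Let $h=2^{-j}p_j^{-t}$ on $U_j$. Splitting the sum at $j=2i$, we get on $\J\cap U_i$
$$Lh\le Cp_i^{-t}\big(p_i^{-t/(2i+1)}+i4^{-i}\big)\le C'h,$$
with constants depending on $t$. Since also $\jb\cdot^{-2t}\le Ch$, we have $P(t)<\infty$ for all $t>0$.

For the weight $\jb\cdot^{-\tau t}$, however,
$$\pf\one\asymp\sum_{j\ge1}(j+1)^{1-t}\,p_j^{(1-\tau)t}\,p_i^{(\tau-1-1/(j+1))t}\quad\text{on }\J\cap U_i.$$
If $\tau\le1$ and $t\le2$, this series diverges. If $\tau>1$, any term with $1/(j+1)<\tau-1$ is unbounded as $i\to\infty$.
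\end{exam}

\end{document}
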